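\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\vec{\mathcal{X}}}
\newcommand{\cY}{\vec{\mathcal{Y}}}
\newcommand{\cS}{\vec{\mathcal{S}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\id}{id}

\title{Set-defined graph classes: a short proof of the $\chi$-boundedness dichotomy}
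\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a set-defined class of digraphs, vertices are tuples of a fixed length and edges are determined by the equalities between their entries. Adenwalla, Braunfeld, Hons, Sylvester and Zamaraev proved that every nearly full set-defined class is polynomially $\chi$-bounded or contains all shift digraphs of some dimension, possibly symmetrized. Their proof passes through tropical algebra and mean payoff games.

We give a short elementary proof. The games are replaced by a minimal decreasing chain of sets of coordinates, and the shift digraphs are made induced by choosing an equality pattern of minimum size. The same lemmas yield their decomposition theorem, their decidability theorem and their tropical criterion, with somewhat better bounds.
\end{abstract}

\section{Introduction}

A hereditary class of graphs is \emph{$\chi$-bounded} if the chromatic number $\chi$ of its members is bounded by a function of their clique number $\omega$. It is \emph{polynomially} $\chi$-bounded if a polynomial will do. The shift graphs of Erd\H{o}s and Hajnal~\cite{EH} show that this can fail even when adjacency is decided by a few equality tests between labels. Classes described by such tests are called set-defined~\cite{JNOS}. They are also the classes with equality-based labeling schemes~\cite{HWZ}.

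Adenwalla, Braunfeld, Hons, Sylvester and Zamaraev~\cite{ABHSZ} recently showed that, for a class containing everything its defining rule can produce, shift graphs are the only obstacle to $\chi$-boundedness. The purpose of this paper is to prove their theorem by a much shorter argument.

\subsection{Our results}

Digraphs are finite and loopless, and $\chi$ and $\omega$ refer to the underlying graph. The \emph{pattern} of two tuples $u,w\in\N^d$ is
\[
  \pat(u,w)=\{(i,j)\in[d]^2 : u_i=w_j\}.
\]
A \emph{rule} of dimension $d$ is a function $f$ from the subsets of $[d]^2$ to $\{0,1\}$. For finite $V\subseteq\N^d$, the digraph $G_f(V)$ has vertex set $V$, and has an edge $u\to w$ when $u\neq w$ and $f(\pat(u,w))=1$. Call $V$ \emph{uniform} if each of its tuples has distinct entries and, for all $i,j$, the truth of $u_i<u_j$ is the same for all $u\in V$.

Let $\cX_f$ be the class of digraphs isomorphic to some $G_f(V)$, and let $\cY_f$ be the subclass obtained from uniform sets $V$, of any order type. A hereditary subclass of $\cX_f$ is \emph{set-defined}. The classes $\cX_f$ and $\cY_f$ themselves are \emph{nearly full}. In both cases $d$ is the \emph{dimension}.

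For $D\geq2$, the vertices of $\vec S(n,D)$ are the strictly increasing tuples in $[n]^D$, and $u\to w$ is an edge when $u_{k+1}=w_k$ for all $k\in[D-1]$. The class $\cS_D$ of \emph{$D$-dimensional shift digraphs} consists of the induced subdigraphs of these. A digraph is \emph{shift-colorable} if it has a homomorphism to some $\vec S(n,2)$. To \emph{symmetrize} a digraph is to add the reverse of every edge.

We prove the following forms of Theorems 1.2, 1.5 and 1.7 of~\cite{ABHSZ}. The second is the main one.

\begin{theorem}[Decomposition]\label{thm:decomposition}
Let $G$ belong to a set-defined class of dimension $d$. Then $V(G)$ has a partition into at most $d^d(d^2\omega(G))^{2^d}$ parts, each inducing a union of at most $d^2$ shift-colorable digraphs.
\end{theorem}

\begin{theorem}[Dichotomy]\label{thm:main}
Let $\cX$ be a nearly full set-defined class of dimension $d$. Then $\cX$ is polynomially $\chi$-bounded, or there is $D$ with $2\leq D\leq 2d-1$ such that $\cX$ contains all members of $\cS_D$ or all their symmetrizations.
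\end{theorem}

\begin{theorem}[Decidability]\label{thm:decision}
Given a rule $f$ of dimension $d$, one can decide for each of $\cX_f$ and $\cY_f$ whether it is $\chi$-bounded, using $d^{O(d)}$ steps and evaluations of $f$.
\end{theorem}

The undirected versions follow by passing to underlying graphs. Section~\ref{sec:tropical} recovers the two-way connection with tropical inequalities, Theorems 5.1 and 7.1 of~\cite{ABHSZ}. No result of~\cite{ABHSZ} is used in our proofs.

\subsection{Discussion}

The statements above are due to~\cite{ABHSZ}, apart from the explicit bounds, and our contribution is the proof. For comparison, that paper obtains $2^{d^2}$ shift-colorable digraphs in Theorem~\ref{thm:decomposition} and $D\leq 4d-5$ in Theorem~\ref{thm:main}. We do not revisit its applications to generalized Johnson graphs and random rules. Nor do we settle its conjecture that every set-defined class which is not $\chi$-bounded contains shift digraphs, possibly symmetrized, of large chromatic number. Like the original proof, ours builds shift digraphs on new tuples, and this requires a nearly full class.

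\subsection{Overview of the proof strategy}

The proof has three steps. A sunflower argument first splits the vertices into polynomially many parts, inside which every edge $u\to w$ has $u_i=w_j$ for some $i\neq j$. This already gives Theorem~\ref{thm:decomposition}.

Next, suppose that the edges of one pattern have large chromatic number inside a part. Follow two directed walks side by side and record the coordinates on which they have agreed so far. These sets form a decreasing chain. If the chain cannot be made to shrink as far as the pattern allows, then the digraph projects onto one of out-degree at most one, and has small chromatic number after all. Otherwise the times at which coordinates leave the chain, forwards and backwards, assign an interval to each coordinate. This is Lemma~\ref{lem:descent}, the main new step.

Finally, these intervals embed a shift digraph. Any unwanted edge would have a smaller pattern with intervals of its own. So a pattern of minimum size gives an induced copy.

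\subsection{Related work}

The only earlier proof that we know is the one in~\cite{ABHSZ}. It reduces a formula in several stages to a single loopless path clause with functional constraints, and encodes these as two tropical systems. When a system is infeasible, it obtains a positional winning strategy in a mean payoff game~\cite{AGG,EM}. It transfers the strategy through several auxiliary digraphs and concludes with a theorem on paths with two blocks~\cite{AHT}. Lemma~\ref{lem:descent} replaces this whole argument \cite[Section~5.3]{ABHSZ}, keeping from it the idea of comparing two walks on a subset of the coordinates. Since we work with all patterns at once, the reductions of \cite[Section~4.5]{ABHSZ} also disappear.

Two other ingredients are taken from~\cite{ABHSZ}. Lemma~\ref{lem:partition} is the argument of its Section~4.3.2; the idea goes back to F\"uredi~\cite{Fur}, see also~\cite{JJSW}. The embedding in Lemma~\ref{lem:construction} is its interval representation, and the devices of giving the intervals a common point and of rescaling them occur in its Lemma~6.1. Our normal form and our single minimal choice replace its theory of minimal representations and the case analysis of that lemma.

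Earlier, Halevi, Kaplan and Shelah~\cite{HKS} used equality patterns to find shift graphs as subgraphs, not necessarily induced, of stable graphs of large infinite chromatic number. Intersections of agreement sets are a standard description of functional dependencies in databases~\cite{BDFS}. Coloring by the length of a longest walk is the argument of Gallai and Roy~\cite{Gal,Roy}.

\section{Preliminaries}

We write $\N=\{1,2,\dots\}$, and $[s,t]$ denotes an interval of integers. Chromatic number does not decrease under homomorphisms. It is subadditive over vertex partitions and submultiplicative over unions of edge sets. The only other result that we quote is the following, and it is not needed for Theorems~\ref{thm:decomposition} and~\ref{thm:main}.

\begin{fact}[\cite{EH}]\label{fact:shift}
For each $D\geq2$, the underlying graph of $\vec S(n,D)$ is triangle-free, and its chromatic number tends to infinity with $n$.
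\end{fact}

\subsection{Patterns}

A set $P\subseteq[d]^2$ is \emph{injective} if no two of its pairs have the same first entry or the same second entry. All patterns within a uniform set are injective. An \emph{arc} of $P$ is a pair $(i,j)\in P$ with $i\neq j$. The \emph{loop set} of $P$ is $\{c:(c,c)\in P\}$, and $P^{-1}=\{(j,i):(i,j)\in P\}$.

An injective pattern is \emph{moving} if it has an arc. Its arcs then avoid its loop set. A pattern without arcs is \emph{diagonal}, and equals $\id_L=\{(c,c):c\in L\}$ for some $L\subseteq[d]$. For a rule $f$, put
\[
  \cL(f)=\{L\subsetneq[d] : f(\id_L)=1\}.
\]

\subsection{Closed sets}

The \emph{agreement set} of two tuples is $\agr(u,w)=\{c:u_c=w_c\}$, the loop set of their pattern. For non-empty $U\subseteq\N^d$, a subset of $[d]$ is \emph{$U$-closed} if it is an intersection of sets $\agr(u,w)$ with $u,w\in U$. In particular $[d]=\agr(u,u)$ is $U$-closed.

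\section{Decomposition theorem}

We first pass to uniform sets and then remove the edges with diagonal patterns. Both steps are used again for the dichotomy.

\subsection{Reduction to uniform sets}

\begin{lemma}\label{lem:uniform}
Given a rule $f$ of dimension $d$, there are rules $f_b$ of dimension at most $d$, indexed by at most $d^d$ values $b$, such that $\cY_{f_b}\subseteq\cX_f$ and every $G\in\cX_f$ has a vertex partition $(V_b)$ with $G[V_b]\in\cY_{f_b}$ for all $b$.
\end{lemma}

\begin{proof}
For each $e\leq d$ and each surjection $b\colon[d]\to[e]$, define a rule of dimension $e$ by
\[
  f_b(Q)=f\bigl(\{(i,j):(b(i),b(j))\in Q\}\bigr).
\]
For finite $V\subseteq\N^e$, the map $v\mapsto v\circ b$ is an isomorphism from $G_{f_b}(V)$ to the digraph that $f$ defines on the image. Hence $\cY_{f_b}\subseteq\cX_f$. Every $u\in\N^d$ can be written uniquely as $v\circ b$ with $b$ a surjection and $v$ strictly increasing. Partition the vertices of $G$ according to $b$.
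\end{proof}

\subsection{Diagonal patterns}

\begin{lemma}\label{lem:partition}
Let $V\subseteq\N^d$ be uniform and let $G=G_f(V)$. Then $V$ has a partition into at most $(d^2\omega(G))^{2^d}$ parts $U$ such that no member of $\cL(f)$ is $U$-closed. In particular, every edge inside a part has a moving pattern.
\end{lemma}

\begin{proof}
Fix $L\in\cL(f)$ and group the tuples of $V$ by their restrictions to $L$. In each group, take a maximal family of tuples whose sets of entries outside $L$ are pairwise disjoint. Any two of them have pattern $\id_L$, so the family is a clique. Thus it has at most $d\,\omega(G)$ entries outside $L$ in total; list them. By maximality, each tuple $u$ of the group has a coordinate $\lambda\notin L$ such that $u_\lambda$ is on the list, say in position $k$. Give $u$ one such label $(\lambda,k)$. There are at most $d^2\omega(G)$ possible labels, and two tuples with label $(\lambda,k)$ that agree on $L$ also agree at $\lambda$.

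Do this for every $L\in\cL(f)$, and partition $V$ by the resulting sequences of labels. Let $U$ be a part and let $(\lambda,k)$ be its label for $L$. Every $U$-closed set containing $L$ contains $\lambda$, so $L$ is not $U$-closed. Finally, an edge $u\to w$ inside $U$ with diagonal pattern would give the $U$-closed set $\agr(u,w)\in\cL(f)$.
\end{proof}

\subsection{Proof of the decomposition theorem}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Apply Lemma~\ref{lem:uniform} and then Lemma~\ref{lem:partition}. This gives the stated number of parts, each represented on a uniform set $U$ in which every edge has a moving pattern. So $G[U]$ is edgeless or is the union, over $i\neq j$, of the digraphs $H_{ij}$ formed by its edges $u\to w$ with $u_i=w_j$. Let $n$ exceed all entries. If $u_j<u_i$ throughout $U$, then $u\mapsto(u_j,u_i)$ is a homomorphism from $H_{ij}$ to $\vec S(n,2)$. Otherwise $u_j>u_i$ throughout $U$, and $u\mapsto(n-u_j,n-u_i)$ is one.
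\end{proof}

\section{\texorpdfstring{$\chi$}{Chi}-boundedness dichotomy via gradings}

In this section we characterize the rules $f$ for which $\cY_f$ is $\chi$-bounded.

\begin{definition}
Let $P$ be a moving pattern with loop set $K$. A \emph{grading} of $P$ is a pair of functions $x,y\colon[d]\setminus K\to\Z$ such that
\[
  x_i-x_j=y_i-y_j=1\qquad\text{for every arc $(i,j)$ of $P$.}
\]
Its \emph{windows} are the sets
\[
  W(s,t)=K\cup\{c\notin K : s\leq x_c\text{ and }y_c\leq t\},\qquad s,t\in\Z.
\]
An \emph{obstruction} for $f$ is a moving pattern $P$ with $f(P)=1$, together with a grading of $P$ that has no window in $\cL(f)$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $f$ be a rule of dimension $d$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $f$ has an obstruction, then for some $D\in[3,2d-1]$ the class $\cY_f$ contains all members of $\cS_D$ or all their symmetrizations.
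\item If $f$ has no obstruction, then $\chi(G)\leq(d+3)^{(d+1)^d}(d^2\omega(G))^{2^d}$ for every $G\in\cY_f$.
\end{enumerate}
\end{theorem}

Part (i) is proved in Section~\ref{sec:construction} and part (ii) in Section~\ref{sec:bound}. The two arguments are independent.

\subsection{Construction of shift digraphs}\label{sec:construction}

Let $(x,y)$ be a grading of $P$, and let $K$ be the loop set. Since $x$ drops by one along each arc, the arcs contain no directed cycle. They therefore split $[d]\setminus K$ into directed paths, possibly single vertices, which we call the \emph{paths of $P$}. For $i,j$ on the same path we have $x_i-x_j=y_i-y_j$. This difference is $0$ exactly when $i=j$, and is $1$ exactly when $(i,j)$ is an arc.

Windows depend only on the order of the values of $x$ and of $y$, which gives the following.

\begin{observation}\label{obs:monotone}
If $\alpha,\beta\colon\Z\to\Z$ are non-decreasing, then every set $W(s,t)$ formed from $(\alpha\circ x,\beta\circ y)$ is a window of $(x,y)$. If they are non-increasing, the same holds for $(\beta\circ y,\alpha\circ x)$.
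\end{observation}

\begin{lemma}[Normal form]\label{lem:normal}
Every grading of $P$ can be replaced, without creating new windows, by a grading $(x,y)$ for which there are integers $m$ and $D\in[3,2d-1]$ with
\begin{equation}\label{eq:normal}
  1\leq x_c\leq m\leq y_c\leq D\quad\text{for all }c\notin K,
  \qquad\text{and}\qquad
  \bigcup_{\text{arcs }(i,j)}[x_j,y_j]=[1,D-1].
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the set of values $x_i$, and $Y$ the set of values $y_j$, as $(i,j)$ ranges over the arcs. Both have between $1$ and $d-1$ elements. Put $m=|X|+1$, $D=m+|Y|$, and
\[
  x'_c=1+|\{a\in X:a\leq x_c\}|,\qquad y'_c=m+|\{a\in Y:a<y_c\}|.
\]
Then $(x',y')$ is a grading that satisfies the inequalities in~\eqref{eq:normal}, and it has no new windows by Observation~\ref{obs:monotone}. For every arc $(i,j)$, the interval $[x'_j,y'_j]$ contains $m$ and lies in $[1,D-1]$. An arc with least $x_i$ has $x'_j=1$, and an arc with greatest $y_j$ has $y'_j=D-1$. So these intervals cover $[1,D-1]$.
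\end{proof}

\begin{lemma}\label{lem:construction}
Let $(x,y)$ be a grading of a moving pattern $P$. There is $D\in[3,2d-1]$ such that, for every $n$, some bijection $\pi$ from the vertices of $\vec S(n,D)$ to a uniform subset of $\N^d$ has the following properties. For any vertices $u,w$, with $Q=\pat(\pi(u),\pi(w))$:
\begin{enumerate}[label=(\alph*),nosep]
\item $\agr(\pi(u),\pi(w))$ is a window of $(x,y)$;
\item $Q=P$ if and only if $u\to w$ is an edge of $\vec S(n,D)$;
\item if $Q$ is moving and $Q\notin\{P,P^{-1}\}$, then $|Q|<|P|$ and $Q$ has a grading all of whose windows are windows of $(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume~\eqref{eq:normal}. Give distinct numbers to the paths of $P$ and to the elements of $K$, and let $p(c)$ be the number of $c$ or of its path. Define
\[
  \pi(u)_c=\begin{cases}
    (p(c)) & \text{if }c\in K,\\
    (p(c),u_{x_c},u_{x_c+1},\dots,u_{y_c}) & \text{if }c\notin K.
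  \end{cases}
\]
Finitely many sequences occur here, and we identify each with its rank in lexicographic order. As $u$ is increasing, the entries of $\pi(u)$ are strictly ordered by $p(c)$ and, within a path, by $x_c$. So the image of $\pi$ is uniform. By~\eqref{eq:normal} the intervals $[x_c,y_c]$ cover $[1,D]$, so $\pi$ is injective.

The pattern $Q$ consists of $\id_K$ and those pairs $(i,j)$ on a common path for which
\begin{equation}\label{eq:match}
  u_{k+\eps}=w_k\quad\text{for all }k\in[x_j,y_j],\qquad\text{where }\eps=x_i-x_j.
\end{equation}
Taking $k=m$ gives $u_{m+\eps}=w_m$. The entries of $u$ are distinct, so \emph{all these pairs have the same $\eps$}.

(a) If $u_m\neq w_m$, the agreement set is $K=W(m+1,m)$. Otherwise it is $W(s,t)$, where $[s,t]$ is the largest interval containing $m$ on which $u$ and $w$ agree.

(b) By~\eqref{eq:normal} and~\eqref{eq:match}, we have $P\subseteq Q$ if and only if $u_{k+1}=w_k$ for all $k\in[1,D-1]$. In that case $\eps=1$, so also $Q\subseteq P$.

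(c) Here $\eps\neq0$, so $Q$ has loop set $K$. If $\eps=\pm1$, then $Q$ is a proper subset of $P$ or of $P^{-1}$. If $|\eps|\geq2$, then a path of $P$ with $r$ arcs contains at most $\max\{0,r-1\}$ arcs of $Q$. In both cases $|Q|<|P|$. Since $x_i-x_j=y_i-y_j=\eps$ on the arcs of $Q$, a grading of $Q$ is given by
\[
  (\lfloor x/\eps\rfloor,\lfloor y/\eps\rfloor)\ \text{ if }\eps>0,
  \qquad
  (\lfloor y/\eps\rfloor,\lfloor x/\eps\rfloor)\ \text{ if }\eps<0.
\]
It has no new windows by Observation~\ref{obs:monotone}.
\end{proof}

\begin{example}[from~\cite{ABHSZ}]
Let $d=3$, $P=\{(2,1)\}$, $x=(1,2,2)$ and $y=(2,3,2)$. Omitting the path numbers, $\pi(u)=\bigl((u_1,u_2),(u_2,u_3),(u_2)\bigr)$. The windows are $\emptyset$, $\{3\}$, $\{1,3\}$, $\{2,3\}$ and $\{1,2,3\}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(i)]
Choose an obstruction with $|P|$ minimum and apply Lemma~\ref{lem:construction}. Let $u\neq w$ and $Q=\pat(\pi(u),\pi(w))$. If $Q$ is diagonal, then by (a) it is $\id_W$ for a window $W$, and $W\neq[d]$ because $\pi$ is injective. Hence $f(Q)=0$. If $Q$ is moving and $Q\notin\{P,P^{-1}\}$, then again $f(Q)=0$, since otherwise (c) gives a smaller obstruction.

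By (b), we have $Q=P$ exactly when $u\to w$, and $Q=P^{-1}$ exactly when $w\to u$. So the digraph that $f$ defines on the image of $\pi$ is $\vec S(n,D)$ if $f(P^{-1})=0$, and is its symmetrization if $f(P^{-1})=1$. This holds for every $n$, and $\cY_f$ is hereditary.
\end{proof}

\subsection{Bounding the chromatic number}\label{sec:bound}

\begin{lemma}\label{lem:descent}
Let $U\subseteq\N^d$ be uniform and let $P$ be a moving pattern. Let $H$ be the digraph on $U$ whose edges are the pairs with pattern $P$. If $\chi(H)>d+3$, then $P$ has a grading all of whose windows are $U$-closed.
\end{lemma}

\begin{proof}
Let $K$ be the loop set of $P$. For $F,F'\subseteq[d]$, write $F\rhd F'$ if
\[
  i\in F\iff j\in F'\qquad\text{for every }(i,j)\in P.
\]
Two properties follow at once from this definition.
\begin{enumerate}[label=(R\arabic*),nosep]
\item If $E\rhd E'$ and $F\rhd F'$, then $E\cap F\rhd E'\cap F'$.
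\item If $u\to u'$ and $w\to w'$ are edges of $H$, then $\agr(u,w)\rhd\agr(u',w')$.
\end{enumerate}
A \emph{descent} is a sequence of $U$-closed sets
\[
  [d]=F_0\supseteq F_1\supseteq\dots\supseteq F_\ell
  \qquad\text{with}\qquad
  F_0\rhd F_1\rhd\dots\rhd F_\ell\rhd F_\ell.
\]
The one-term sequence $[d]$ is a descent, and every term of a descent contains $K$. Fix a descent whose last term $T=F_\ell$ is as small as possible. We show that $T=K$.

Let $U'$ be the set of vertices at which a directed walk of $H$ with $d$ edges starts. Color every other vertex by the length of a longest walk starting there. This is a proper $d$-coloring of $H-U'$, so $\chi(H[U'])>3$.

\begin{claim}
If $u^0\to u^1$ and $w^0\to w^1$ are edges of $H[U']$ and $u^0,w^0$ agree on $T$, then $u^1,w^1$ agree on $T$.
\end{claim}

Indeed, extend the two edges to directed walks $u^0,\dots,u^{d+1}$ and $w^0,\dots,w^{d+1}$ in $H$. For $0\leq t\leq d+1$, put
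\[
  A_t=\agr(u^t,w^t),\qquad B_t=T\cap A_0\cap\dots\cap A_t.
\]
The sets $B_t$ are $U$-closed, and $B_0=T$ because $T\subseteq A_0$. From $T\rhd T$, (R1) and (R2) we get
\[
  B_t\rhd T\cap A_1\cap\dots\cap A_{t+1}=B_{t+1}\qquad(0\leq t\leq d).
\]
These $d+2$ subsets of $[d]$ are nested, so $B_t=B_{t+1}$ for some $t\leq d$. Then $F_0,\dots,F_\ell,B_1,\dots,B_{t+1}$ is a descent. The minimality of $T$ gives $T=B_{t+1}\subseteq A_1$, which proves the claim.

Suppose that $T\neq K$. The two ends of an edge of $H$ differ at every coordinate outside $K$, so they differ on $T$. Restricting tuples to $T$ is therefore a homomorphism from $H[U']$ onto a loopless digraph, whose edges are the images of the edges of $H[U']$. By the claim, all its out-degrees are at most one. No subdigraph of it has more edges than vertices, so it is $2$-degenerate and hence $3$-colorable. This contradicts $\chi(H[U'])>3$. Thus $T=K$.

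Put $F_t=K$ for $t>\ell$, and for $c\notin K$ let $z_c$ be the least $t$ with $c\notin F_t$. For an arc $(i,j)$ we have $j\in F_0$, and $i\in F_t\iff j\in F_{t+1}$ for all $t\geq0$. Hence $z_j=z_i+1$. Moreover, for every $s\in\Z$ the set $K\cup\{c\notin K:z_c\geq s\}$ is one of the $F_t$, and so is $U$-closed.

The same argument applies to $P^{-1}$ and the reverse of $H$. It gives a function $z'$ with $z'_i=z'_j+1$ for every arc $(i,j)$ of $P$, and with all sets $K\cup\{c\notin K:z'_c\geq s\}$ $U$-closed. Then $(z',-z)$ is a grading of $P$, and each of its windows is the intersection of two $U$-closed sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(ii)]
Let $G=G_f(V)$ with $V$ uniform, and let $U$ be a part given by Lemma~\ref{lem:partition}. Every edge of $G[U]$ has a moving pattern $P$ with $f(P)=1$. For each such $P$, the edges of $G[U]$ with pattern $P$ form a $(d+3)$-colorable digraph. Otherwise Lemma~\ref{lem:descent} would give an obstruction, as no $U$-closed set belongs to $\cL(f)$. There are at most $(d+1)^d$ injective patterns, so $\chi(G[U])\leq(d+3)^{(d+1)^d}$. Summing over the parts gives the bound.
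\end{proof}

\section{Main results for nearly full classes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\cY_f$ this is Theorem~\ref{thm:criterion}. For $\cX_f$, take the rules $f_b$ of Lemma~\ref{lem:uniform}. If some $f_b$ has an obstruction, then $\cY_{f_b}\subseteq\cX_f$ contains the required shift digraphs. If none does, then every member of $\cX_f$ splits into at most $d^d$ induced subdigraphs that satisfy the polynomial bound of Theorem~\ref{thm:criterion}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
By Theorem~\ref{thm:criterion} and Fact~\ref{fact:shift}, the class $\cY_f$ is $\chi$-bounded if and only if $f$ has no obstruction. By Lemma~\ref{lem:normal}, it suffices to search among gradings with values in $[2d-1]$. This leaves at most $(d+1)^d(2d)^{2d}$ candidates $(P,x,y)$, each with $O(d^2)$ windows to test. By Lemma~\ref{lem:uniform}, the class $\cX_f$ is $\chi$-bounded if and only if every $\cY_{f_b}$ is, so at most $d^d$ such searches decide it.
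\end{proof}

\section{Systems of tropical inequalities}\label{sec:tropical}

Although our proof does not use tropical algebra, the connection found in~\cite{ABHSZ} follows from Lemmas~\ref{lem:construction} and~\ref{lem:descent}. Let $P$ be a moving pattern with empty loop set, and let $Z$ be a set of pairs $(L,\lambda)$ with $L\subseteq[d]$ and $\lambda\in[d]$. Say that $F\subseteq[d]$ \emph{respects} $Z$ if $L\subseteq F$ implies $\lambda\in F$ for every $(L,\lambda)\in Z$. A set of tuples is \emph{$Z$-functional} if all its agreement sets respect $Z$. Let $\cY_{P,Z}$ be the class of digraphs on uniform $Z$-functional sets whose edges are the pairs with pattern $P$.

\begin{theorem}[{cf.\ \cite[Theorem~5.1]{ABHSZ}}]\label{thm:tropical}
The following are equivalent.
\begin{enumerate}[label=(\roman*),nosep]
\item $\cY_{P,Z}$ has unbounded chromatic number.
\item Some member of $\cY_{P,Z}$ has chromatic number greater than $d+3$.
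\item There are $x,y\in\R^d$ with $x_i=x_j+1$ and $y_i=y_j+1$ for all $(i,j)\in P$, and
\[
  x_\lambda\geq\min_{c\in L}x_c,\qquad y_\lambda\leq\max_{c\in L}y_c\qquad\text{for all }(L,\lambda)\in Z.
\]
\item $\cS_D\subseteq\cY_{P,Z}$ for some $D\geq2$.
\end{enumerate}
\end{theorem}

Here $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. Writing each equality as two inequalities turns (iii) into the min-plus and max-plus systems of~\cite{ABHSZ}.

\begin{proof}
Rounding down preserves a solution of (iii), so we may take it to be a grading. The inequalities then say that all sets $\{c:x_c\geq s\}$ and $\{c:y_c\leq t\}$ respect $Z$. Respecting $Z$ is preserved by intersections. So (iii) says that $P$ has a grading all of whose windows respect $Z$, and if $U$ is $Z$-functional then all $U$-closed sets respect $Z$. Now Lemma~\ref{lem:descent} gives (ii)$\Rightarrow$(iii), and Lemma~\ref{lem:construction}(a),(b) gives (iii)$\Rightarrow$(iv). Fact~\ref{fact:shift} gives (iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial.
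\end{proof}

For completeness we include the converse encoding, with the construction of~\cite{ABHSZ}. In it, $P$ is described by the lengths of its paths and $Z$ by listing its pairs.

\begin{corollary}[{\cite[Theorem~7.1]{ABHSZ}}]
Given $k\times r$ matrices $A,B$ over $\Z\cup\{-\infty\}$, one can describe in strongly polynomial time a pair $(P,Z)$ such that $\cY_{P,Z}$ has unbounded chromatic number if and only if some $\eta\in\R^r$ satisfies $\max_j(A_{hj}+\eta_j)\leq\max_j(B_{hj}+\eta_j)$ for all $h\in[k]$.
\end{corollary}

\begin{proof}
After adding a common constant, all finite entries lie in $[0,N]$ for some $N\geq1$. Take $[r]\times[0,N]$ as the set of coordinates, and let $P$ consist of the arcs from $(j,a+1)$ to $(j,a)$. Let $L_h$ consist of $(j,0)$ and $(j,B_{hj})$ for all $j$ with $B_{hj}$ finite. Let $Z$ consist of the pairs $(L_h,(j,A_{hj}))$ with $A_{hj}$ finite. This description consists of $O(kr^2)$ integers, each computed by a few arithmetic operations.

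The equalities for $y$ in Theorem~\ref{thm:tropical}(iii) say that $y_{(j,a)}=\eta_j+a$ for some $\eta\in\R^r$. The inequalities for $y$ then become the given system. If that system is solvable, every $L_h$ occurring in $Z$ is non-empty, and $x_{(j,a)}=a$ satisfies the conditions on $x$.
\end{proof}

\end{document}
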